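\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ox}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\bG}{\mathbf G}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
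\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\MIC}{\mathrm{MIC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\numberwithin{equation}{theorem}

\title{The Local Logarithmic Cartier Transform\\ as a Derived Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to S$ be a log smooth morphism in characteristic $p$ whose exact relative Frobenius $X\to X'$ has a $p$-adic lifting. Fersi showed that Shiho's functor, from quasi-nilpotent $p$-connections on the lifting of $X'$ to quasi-nilpotent connections on the lifting of $X$, is fully faithful modulo $p^n$. We determine its essential image. We then prove that, in the strictly semistable case, it extends to an equivalence of derived categories once $X'$ is replaced by a semistable resolution. Both sides are built from ordinary modules on logarithmic schemes, and the equivalence preserves de Rham cohomology. More generally, for a logarithmic structure with strict normal crossings, every toric log blow-up of $X'$ which is a crepant resolution gives such an equivalence. Over a log smooth base, no other toric log blow-up gives one for all $n$.
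\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
For a smooth morphism $X\to S$ in characteristic $p$, Cartier descent identifies modules on the Frobenius twist $X'$ with connections of zero $p$-curvature on $X$ (\cite{Katz} 5.1). Ogus and Vologodsky \cite{OV} extended this to nilpotent Higgs fields. Shiho \cite{Shiho} showed that a lifting of Frobenius gives an equivalence modulo $p^n$ between quasi-nilpotent $p$-connections and quasi-nilpotent connections. Fersi constructed Shiho's functor for log smooth morphisms and proved that it is fully faithful (\cite{F1} 1.6).

The logarithmic functor is not essentially surjective in general. The known ways of making it an equivalence add objects of a new kind to its source. Lorenzon \cite{Lor}, Schepler \cite{Sch} and Fersi \cite{F3} use modules over indexed algebras in characteristic $p$. Barz \cite{Barz} and Terentiuk \cite{Ter} use parabolic modules, that is, sheaves on a root stack. The closest result to ours is Fersi's recent indexed equivalence modulo $p^n$ \cite{F4}.

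We show that for a semistable family the missing objects come from ordinary $p$-connections on a scheme. The Frobenius twist of $x_1\cdots x_r=t$ is the singular family $y_1\cdots y_r=t^p$. Replacing it by a semistable resolution turns the Cartier transform into a derived equivalence. For a family of curves, this inserts a chain of $p-1$ projective lines at each node.
\end{parag}

\begin{parag}\label{setting}
Here is the precise setting. Let $f:\fX\to\fS$ be a log smooth morphism of fine logarithmic $p$-adic formal schemes, with $\fX$ flat over $\Z_p$. Let $X\to S$ be its reduction modulo $p$, let $X\to X'$ be the exact relative Frobenius and let $\pi:X'\to X$ be the projection (\cite{F1} 3.1). We are given a lifting $F:\fX\to\fX'$ over $\fS$, with $\fX'$ log smooth over $\fS$. Pullback by $F$, combined with $\zeta=dF/p$, defines the functor
$$\Phi_n:p\text{-}\MIC^{qn}(\fX'_n/\fS_n)\longrightarrow\MIC^{qn}(\fX_n/\fS_n)$$
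from quasi-nilpotent integrable $p$-connections to quasi-nilpotent integrable connections modulo $p^n$. Our first result needs no frame, no saturation, no finiteness condition on $\fS$ and no quasi-coherence.
\end{parag}

\begin{theorem}[\ref{adjoint}, \ref{image}]\label{A}
The functor $\Phi_n$ is fully faithful and preserves de Rham cohomology. It has an exact right adjoint which preserves quasi-coherence. An object $E$ lies in its essential image if and only if, for every geometric point $x$ and every prime ideal $\fp$ of the monoid $\cM_{\fX_n,x}$, the residues along $\fp$ are locally nilpotent on
$$\Tor_i^{\Ox_{\fX_n,x}}\bigl(E_x,\ \Ox_{\fX_n,x}/(p,\fp)\bigr),\qquad i=0,1.$$
\end{theorem}

\begin{parag}\label{toric}
Suppose in addition that $X$ is quasi-compact and separated, and that $f$ underlies a morphism of framed fs logarithmic formal schemes (\cite{F1} \S8), given by
$$\theta:P\longrightarrow Q=\N^r.$$
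The main example is a regular $\fX$ with the logarithmic structure of a strict normal crossings divisor having $r$ components. For $x\in X$, let $K_x$ be the set of $j$ such that the $j$th generator of $Q$ has nontrivial image in $\ov\cM_{X,x}$. Set
$$\sigma=\R_{\ge0}^r,\qquad \sigma_x=\R_{\ge0}^{K_x},\qquad M=p\Z^r+\theta(P^{gp}),\qquad N=\Hom(M,\Z)\subset\R^r.$$

A nonempty finite subset $J\subset Q$ defines the function $\varphi(v)=\min_{a\in J}\langle a,v\rangle$ on $\sigma$. Its domains of linearity form a fan $\Sigma$. Let $\rho:\fY\to\fX'$ be the saturated log blow-up along the ideal generated by $\pi^\flat J$. We call $\rho$ a \emph{toric log blow-up}; it is proper and log \'etale. We call it a \emph{crepant resolution} if every cone of $\Sigma$ contained in some $\sigma_x$ is generated by part of a basis of $N$, consisting of vectors with coordinate sum $1$.

A functor $\Theta$ from complexes on $\fY_n$ to complexes on $\fX_n$ \emph{preserves supports} if, for every open $U\subset X'$, a complex $E$ is acyclic on $\rho^{-1}U$ exactly when $\Theta E$ is acyclic on $F^{-1}U$. Below, $W$ is the ring of Witt vectors of a perfect field $k$ of characteristic $p$, with trivial logarithmic structure.
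\end{parag}

\begin{theorem}[\ref{main}]\label{B}
In the situation of \ref{toric}, suppose that $\fS$ is log flat over $W$, or that $P=\N$. If $\rho$ is a crepant resolution, then for every $n\ge1$ there is a $\Gamma(\fS,\Ox_\fS)$-linear triangulated equivalence
$$\Theta_n:D\bigl(p\text{-}\MIC^{qcoh,qn}(\fY_n/\fS_n)\bigr)\xrightarrow{\ \sim\ }D\bigl(\MIC^{qcoh,qn}(\fX_n/\fS_n)\bigr)$$
with the following properties.
\begin{enumerate}
\item There are natural isomorphisms $\Theta_n\circ L\rho^*\simeq L\Phi_n$ and $\Theta_n(E\otimes^LL\rho^*E')\simeq\Theta_n(E)\otimes^LL\Phi_nE'$.
\item It preserves supports.
\item For $E$ bounded below, the de Rham complexes satisfy $R\rho_*\DR(E)\simeq F_*\DR(\Theta_nE)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\ref{converse}]\label{C}
In the situation of \ref{toric}, suppose that $\fS$ is log smooth over $W$. The following are equivalent:
\begin{enumerate}
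\item $\rho$ is a crepant resolution;
\item an equivalence as in \ref{B} exists for every $n$;
\item for $n=1$, there is a $k$-linear triangulated equivalence between the two categories of \ref{B} which preserves supports.
\end{enumerate}
\end{theorem}

\begin{parag}
Suppose that $P=\N$ and $\theta(1)=(\mu_1,\dots,\mu_r)$. Then a crepant resolution exists exactly when, at every point $x$, the multiplicities $\mu_j$ for $j\in K_x$ are prime to $p$ and congruent to each other modulo $p$ (\ref{existence}). So Theorem \ref{B} applies to every strictly semistable $f$ with a Frobenius lifting, in every dimension and for every $p$. The base may be, for instance, $\Spf W[t]^\wedge$ or the formal spectrum of a $p$-adic discrete valuation ring. On the other hand, a horizontal boundary component ($\mu_j=0$) rules out a crepant resolution.

We do not prove the necessity of crepancy over bases that are not log smooth. For frames $Q$ that are not free, we only obtain Theorem \ref{A}.
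\end{parag}

\begin{parag}
The proofs rely on several earlier ideas. In characteristic $p$, descent criteria in terms of residues are due to Ogus (\cite{Og94} 1.3.4, which also has a $\Tor_1$ condition) and Schepler (\cite{Sch} \S4.3). Without logarithmic structures, the comparison of de Rham complexes is proved in (\cite{Og22} 5.1.6). Our local formula for the right adjoint is modelled on \cite{OV}. Proposition \ref{graded} is a version of the theorem of \cite{F4} in which the indexing sheaf is replaced by the group $Q^{gp}$; we deduce it from the right adjoint.

Theorem \ref{B} is a McKay correspondence for the group scheme dual to $Q^{gp}/M$. For coherent sheaves on complex abelian quotient singularities, the correspondence is due to Kawamata \cite{Kaw05,Kaw16}. We use Cox's homogeneous coordinates \cite{Cox} and the method of windows \cite{Seg,HL,BFK}, which we carry out for $p$-connections over possibly non-reduced bases. A different relation between Frobenius, differential operators and the McKay correspondence appears in \cite{TY}.
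\end{parag}

\section{Notations and conventions}

\begin{parag}
Logarithmic structures $\alpha:\cM\to\Ox$ are taken on the \'etale site and written multiplicatively. A morphism of logarithmic formal schemes is called log smooth, or log flat, if all its reductions modulo $p^n$ are so. We write $A[Q]=\Spec\Z[Q]$. Derived categories are unbounded. A \emph{localizing} subcategory is a full triangulated subcategory stable under direct sums.

We fix the data of \ref{setting} and an integer $n\ge1$. The morphism $X\to X'$ is a finite universal homeomorphism, and we use it to identify the \'etale sites. We put $\Ox=\Ox_{\fX_n}$, $\Ox'=\Ox_{\fX'_n}$ and $\Phi=\Phi_n$.
\end{parag}

\begin{parag}\label{coord}
\emph{Coordinates} are local sections $m_1,\dots,m_d$ of $\cM_\fX$ such that the $\dlog m_i$ form a basis of $\omega^1_{\fX/\fS}$. Let $\partial_i$ be the dual derivations. They commute, and $\partial_i^p=\partial_i$ modulo $p$ (\cite{Og94} 1.2.2).

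Let $m'_j\in\cM_{\fX'}$ lift $\pi^\flat m_j$. These are coordinates on $\fX'$, and $F^\flat m'_j=m_j^p(1+pb_j)$ for some functions $b_j$. Thus
$$\zeta(\dlog m'_j)=\dlog m_j+\frac{db_j}{1+pb_j}=:\sum_i\zeta_{ij}\dlog m_i$$
is a closed form. We denote by $\nabla_i$ and $\nabla'_j$ the components of a connection and of a $p$-connection, always assumed integrable. The functor $\Phi$ is given by $\Phi E'=\Ox\otimes_{\Ox'}E'$ and
$$\nabla_i(g\otimes e)=\partial_i(g)\otimes e+\sum_jg\,\zeta_{ij}\otimes\nabla'_je$$
(\cite{F1} \S9). It is defined on all $p$-connections, and it commutes with colimits and tensor products. The exterior powers of $\zeta$ give a morphism of complexes
\begin{equation}\label{drmap}
\DR(E')\longrightarrow\DR(\Phi E').
\end{equation}
\end{parag}

\begin{parag}
An operator is \emph{locally nilpotent} if every germ is killed by one of its powers. A connection is \emph{quasi-nilpotent} if the operators $\psi_i=\nabla_i^p-\nabla_i$ are locally nilpotent. A $p$-connection is quasi-nilpotent if the $\nabla'_j$ are locally nilpotent. These conditions may be checked modulo $p$, where they concern the $p$-curvature and the Higgs field. They are therefore independent of coordinates and agree with those of \cite{F1}.

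We denote the resulting categories by $\Con$ and $\Con'$. They are stable under subquotients, extensions, colimits and tensor products. A subscript $qc$ indicates quasi-coherent objects. An object is \emph{unipotent} if it is a finite successive extension of copies of $(\Ox,d)$, respectively $(\Ox',pd)$.
\end{parag}

\begin{parag}\label{flatness}
A $\Z/p^n$-module is flat if and only if $\ker p^i=\operatorname{im}p^{n-i}$ for $0\le i\le n$. Hence exact additive functors preserve this property. A morphism of $\Z/p^n$-modules with flat target is bijective as soon as it is bijective modulo $p$.
\end{parag}

\section{A right adjoint of the logarithmic Shiho functor}

\begin{parag}\label{weights}
Fix coordinates and let $E\in\Con$. The polynomial $T^p-T$ has distinct roots modulo $p$, so there is a decomposition of sheaves of abelian groups
$$E=\bigoplus_{\chi\in\Fp^d}E^{(\chi)}.$$
Here $E^{(\chi)}$ is the part on which all $\nabla_i-\tilde\chi_i$ are locally nilpotent, for integer lifts $\tilde\chi_i$. The functors $E\mapsto E^{(\chi)}$ are exact and commute with colimits.

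The complex $\DR(E)$ is the Koszul complex of the $\nabla_i$. If $\chi\ne0$, some $\nabla_i$ is bijective on $E^{(\chi)}$. Thus only $E^{(0)}$ contributes to the cohomology.

Call $E$ \emph{elementary} if it is killed by $p$ and by all $\psi_i$. In that case $E^{(0)}=E^\nabla$. For general $E$, the $\psi_i$ are linear, horizontal and locally nilpotent on each $p^jE/p^{j+1}E$. The kernels of the powers of the ideal $(\psi_1,\dots,\psi_d)$ exhaust this quotient and have elementary graded pieces. So $E$ is obtained from elementary subquotients by extensions and increasing unions. They are quasi-coherent if $E$ is. We refer to this as \emph{d\'evissage}.
\end{parag}

\begin{parag}\label{generators}
Let $\cD'$ be the sheaf of rings whose left modules are the $p$-connections on $\fX'_n$. Locally it is generated over $\Ox'$ by commuting elements $D_1,\dots,D_d$, with $D_ig=gD_i+p\partial'_i(g)$. The monomials $D^a$, $a\in\N^d$, form a basis.

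If $p^n$ divides $l$, then $D_i^l$ is central, since $p^n$ divides $\binom ljp^j$ for $j\ge1$. The module $U_l=\cD'/(D_1^l,\dots,D_d^l)$ is unipotent, as one sees by filtering it by the spans of the $D^a$ with $|a|\ge j$.

Every stalk of an object of $\Con'$ is therefore the cokernel of a morphism between direct sums of unipotent objects. In particular $\Phi$ sends $\Con'$ to $\Con$.
\end{parag}

\begin{parag}\label{defC}
Right multiplication makes $\cD'$ act on the connection $\Phi(\cD')$, and $\Phi E'=\Phi(\cD')\otimes_{\cD'}E'$. For $E\in\Con$, let $C(E)$ be the largest quasi-nilpotent submodule of the left $\cD'$-module $\mathscr Hom_\nabla(\Phi(\cD'),E)$. By \ref{generators}, it consists of the sections locally killed by powers of all $D_i$. The functor $C:\Con\to\Con'$ is right adjoint to $\Phi$.

In coordinates, a homomorphism $h$ is determined by the sections $h_a=h(1\otimes D^a)$. Set $E^+=\bigoplus_{a\in\N^d}E$ and define shift operators by $(\tau_jh)_a=h_{a+\epsilon_j}$, where $\epsilon_j$ is the $j$th basis vector. Equip $E^+$ with the connection
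$$\nabla_i^+=\nabla_i-\sum_j\zeta_{ij}\tau_j.$$
It is induced by the connection on $\mathscr Hom_\Ox(\Phi(\cD'),E)$, so
\begin{equation}\label{formula}
C(E)=\mathcal H^0\DR(E^+).
\end{equation}
These constructions commute with taking stalks. They make sense, as do the proofs below, for modules over the local rings at a geometric point.
\end{parag}

\begin{lemma}\label{acyclic}
For $E\in\Con$, one has $\mathcal H^i\DR(E^+)=0$ for $i>0$. If $E$ is elementary, then $C(E)=E^\nabla$ with the zero $p$-connection.
\end{lemma}

\begin{proof}
The functor $E\mapsto\DR(E^+)$ is exact and commutes with colimits. By d\'evissage we may assume that $E$ is elementary. Then $\zeta_{ij}$ acts as $\delta_{ij}+\partial_i(b_j)$.

Put $u=-\sum_j\zeta_{ij}\tau_j$. It commutes with all its derivatives, so Jacobson's formula gives $(\nabla_i+u)^p=\nabla_i^p+u^p+\partial_i^{p-1}(u)$. Using $\nabla_i^p=\nabla_i$ and $\partial_i^p=\partial_i$, we obtain
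$$\psi_i^+:=(\nabla_i^+)^p-\nabla_i^+=\tau_i-\sum_j\zeta_{ij}^p\tau_j^p.$$
Thus $E^+$ is quasi-nilpotent. Moreover, the family $(\psi_i^+)$ is obtained from $(\tau_j)$ by an invertible matrix over the commutative ring $\Ox_X[[\tau_1,\dots,\tau_d]]$, which acts on $E^+$. The two families have isomorphic Koszul complexes. That of the $\tau_j$ has cohomology only in degree $0$, equal to the summand $E$ of index $a=0$.

On $(E^+)^{(0)}$, the operator $(\nabla_i^+)^{p-1}-1$ is invertible. So the Koszul complexes of $(\nabla_i^+)$ and of $(\psi_i^+)$ on this summand are isomorphic. By \ref{weights}, the cohomology of $\DR(E^+)$ is therefore $E^{(0)}=E^\nabla$, placed in degree $0$ and index $a=0$. Finally, $D_j$ acts by $\tau_j$, which kills this summand.
\end{proof}

\begin{theorem}\label{adjoint}
Let $E\in\Con$ and $E'\in\Con'$.
\begin{enumerate}
\item The functor $C$ is exact, commutes with direct sums and preserves quasi-coherence. In coordinates, $C(E)=0$ if and only if $E^{(0)}=0$.
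\item The canonical morphisms $C(E)\otimes E'\to C(E\otimes\Phi E')$ and $E'\to C\Phi E'$ are isomorphisms. In particular $\Phi$ is fully faithful.
\item The canonical morphism $\DR(CE)\to\DR(E)$ and the morphism \eqref{drmap} are quasi-isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Exactness and compatibility with sums follow from \eqref{formula} and \ref{acyclic}. The other assertions reduce by d\'evissage to elementary $E$. In that case $C(E)=E^{(0)}$ is the kernel of the $\Ox_{X'}$-linear map $\nabla$.

(2) Both sides of the first morphism are right exact in $E'$ and commute with sums. It is an isomorphism for $E'=\Ox'$. It is then one for unipotent $E'$, since the extensions involved split as extensions of modules. We conclude on stalks by \ref{generators}.

For the second morphism, it now suffices to treat $E'=\Ox'$. By (1) and \ref{flatness}, $C(\Ox)$ is flat over $\Z/p^n$, with reduction $C(\Ox_X)=\Ox_X^\nabla$. This is $\Ox_{X'}$ by Kato's Cartier isomorphism (\cite{Kato} 4.12). Hence $\Ox'\to C(\Ox)$ is bijective.

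(3) The first morphism is the composite of \eqref{drmap} for $CE$ with the map induced by the counit. By (1) and d\'evissage we may assume that $E$ is elementary. The source then has zero differential. By \ref{weights},
$$\mathcal H^q\DR(E)=\bigoplus_{j_1<\dots<j_q}E^\nabla\dlog m_{j_1}\wedge\dots\wedge\dlog m_{j_q}.$$
The morphism sends $e\otimes\bigwedge\dlog m'_j$ to $e\otimes\bigwedge(\dlog m_j+db_j)$, which is cohomologous to $e\otimes\bigwedge\dlog m_j$. This proves the first assertion. The second follows by taking $E=\Phi E'$ and using (2).
\end{proof}

\section{Residues and the essential image}

\begin{parag}
Let $x$ be a geometric point and $\fp$ a prime ideal, possibly empty, of $\cM_x=\cM_{\fX_n,x}$. The ideal $\cI_\fp=(p,\alpha(\fp))$ of $\Ox_x$ is stable under $d$.

Let $v:\cM_x^{gp}\to\Fp$ be a homomorphism vanishing on $\cM_x\setminus\fp$ and on the image of $\cM_{\fS}$. Then $\alpha(m)v(m)\in\cI_\fp$ for all $m\in\cM_x$. Thus $(0,v)$ is a logarithmic derivation with values in $\Ox_x/\cI_\fp$. On a connection killed by $\cI_\fp$, it induces the $\Ox_x$-linear endomorphism
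$$r_v=\sum_iv(m_i)\nabla_i.$$
The $r_v$ are the \emph{residues along $\fp$}. They vanish on $\Ox_x/\cI_\fp$.

For a connection $H$ over $\Ox_x$, set $T_i^\fp(H)=\Tor_i^{\Ox_x}(H,\Ox_x/\cI_\fp)$ for $i=0,1$. These are the cokernel and the kernel of the horizontal map $\cI_\fp\otimes H\to H$. They therefore carry connections, and the connecting maps between them are horizontal.
\end{parag}

\begin{lemma}\label{nakayama}
Let $H$ be a quasi-nilpotent connection over $\Ox_x$ with $C(H)=0$. If the residues are locally nilpotent on $T_0^\fp(H)$ for every $\fp$, then $H=0$.
\end{lemma}

\begin{proof}
Suppose that $H\ne0$, so that $H/pH\ne0$. Ideals of $\cM_x$ satisfy the ascending chain condition. Choose an ideal $\fp$ maximal among those with $H/(p,\alpha(\fp))H\ne0$, and replace $H$ by this quotient. We still have $C(H)=0$. By maximality, every $m\notin\fp$ acts surjectively on $H$. Hence $\fp$ is prime.

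Choose a local chart $P_1\to Q_1$ of $X\to S$ as in Kato's criterion (\cite{Kato} 3.5). Then $\omega^1_{X/S}=\Ox_X\otimes\Lambda$, where $\Lambda=\operatorname{coker}(P_1^{gp}\to Q_1^{gp})\otimes\Fp$. Take coordinates coming from elements of $Q_1$ that form a basis of $\Lambda$. Multiplication by $q\in Q_1$ then sends $H^{(\chi)}$ to $H^{(\chi+\bar q)}$, where $\bar q$ is the class of $q$ in $\Lambda=\Fp^d$.

Let $G\subset Q_1$ be the inverse image of $\cM_x\setminus\fp$. Its image $\Lambda_G$ in the finite group $\Lambda$ is a subgroup. Every linear form $v$ on $\Lambda/\Lambda_G$ defines a residue along $\fp$, and $r_v-v(\chi)$ is locally nilpotent on $H^{(\chi)}$. The hypothesis gives $H^{(\chi)}=0$ for $\chi\notin\Lambda_G$.

If $\chi=\bar q$ with $q\in G$, surjectivity of $q$ gives $H^{(\chi)}=qH^{(0)}$. This is zero by \ref{adjoint}(1). So $H=0$, a contradiction.
\end{proof}

\begin{theorem}\label{image}
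An object $E\in\Con$ lies in the essential image of $\Phi$ if and only if the residues are locally nilpotent on $T_0^\fp(E_x)$ and $T_1^\fp(E_x)$ for all $x$ and $\fp$.
\end{theorem}

\begin{proof}
Suppose that $E=\Phi E'$. By \ref{generators} there is an exact sequence $0\to K\to G\to E_x\to0$, where $G$ is a direct sum of unipotent connections and $K$ is a quotient of such a sum. Residues are locally nilpotent on $T_0^\fp(G)$ and $T_0^\fp(K)$. Now $T_0^\fp(E_x)$ is a quotient of the former, and $T_1^\fp(E_x)$ embeds in the latter.

Conversely, assume the conditions on residues. Let $K$ and $L$ be the kernel and cokernel of $(\Phi CE)_x\to E_x$. By \ref{adjoint}, $C(K)=C(L)=0$. Since $L$ is a quotient of $E_x$, Lemma \ref{nakayama} gives $L=0$. We then have an exact sequence
$$T_1^\fp(E_x)\longrightarrow T_0^\fp(K)\longrightarrow T_0^\fp((\Phi CE)_x).$$
Residues are locally nilpotent on the outer terms, hence on the middle one. Lemma \ref{nakayama} gives $K=0$.
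\end{proof}

\begin{corollary}
Let $\ov\cM_{X/S}^{gp}$ be the cokernel of $f^{-1}\ov\cM_S^{gp}\to\ov\cM_X^{gp}$. The functor $\Phi:\Con'\to\Con$ is an equivalence if and only if $\ov\cM_{X/S}^{gp}\otimes\Fp=0$.
\end{corollary}

\begin{proof}
If this sheaf vanishes, all residues are zero. Otherwise there is a nonzero $v$ at some $x$, for the maximal ideal $\fp$. Then $v(m_i)\ne0$ for some coordinate $m_i$. The connection $(\Ox,d+\dlog m_i)$, defined near $x$, is quasi-nilpotent and has residue $v(m_i)$. Its extension by zero is not in the image.
\end{proof}

\section{Frames and graded algebras}

\begin{parag}\label{normalize}
From now on we are in the situation of \ref{toric}. We may assume that $\theta$ identifies $P^{gp}$ with a direct summand of $\Z^r$. Indeed, replace $P$ by $P/P^\times$ and choose a basis of its dual lattice inside its dual cone. This embeds $P$ in $\N^s$ with $P^{gp}=\Z^s$. Now replace $Q$ by $Q\oplus\N^s$, sending the new generators to the neutral section of $\ov\cM_X$. This changes neither $\fY$, nor the cones $\sigma_x$ with their lattices and subdivisions.

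Set $Q'=Q\cap M$, so that $Q'^{gp}=M$. By (\cite{F1} 3.3 and 6.6), $X'$ has a frame by $Q'$, for which Frobenius corresponds to $Q'\subset Q$ and $\pi$ to multiplication by $p$. It is also a frame of $\fX'$. Where it lifts to a chart, $\fY_n$ is the base change to $\fX'_n$ of the toric morphism to $A[Q']$ defined by $\Sigma$.
\end{parag}

\begin{parag}
Let $(Z,H)\to(B,G)$ be a morphism of framed fs logarithmic schemes, with $H^{gp}$ free and $G^{gp}$ a direct summand of it. For $q\in H^{gp}$, let $\Ox_Z(q)$ be the line bundle having a local basis $e_m$ for each lift $m\in\cM_Z^{gp}$ of $q$, subject to $e_{um}=u^{-1}e_m$ for units $u$. Following Lorenzon \cite{Lor}, put
$$\cA_Z=\bigoplus_{q\in H^{gp}}\Ox_Z(q),\qquad e_me_{m'}=e_{mm'},\qquad\nabla e_m=-e_m\otimes\dlog m.$$
For $q\in H$, the section $s_q=\alpha(m)e_m$ is independent of $m$ and horizontal. Thus $\cA_Z$ is a $\Z[H]$-algebra.

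The scheme $Z^\natural=\Spec_Z\cA_Z$ is the torus torsor of lifts of the frame to a chart; the universal chart is $q\mapsto e_mm$. In particular, such lifts exist Zariski locally. We give $Z^\natural$ the logarithmic structure pulled back from $Z$.
\end{parag}

\begin{lemma}\label{smooth}
If $Z\to B$ is log smooth, then $Z^\natural\to T=B^\natural\times_{A[G]}A[H]$ is strict and smooth. The module $\Omega^1_{Z^\natural/T}$ is the pullback of $\omega^1_{Z/B}$, and the relative differential is the connection of $\cA_Z$.
\end{lemma}

\begin{proof}
The morphism $Z^\natural\to Z\times_BB^\natural$ is a strict torsor under the torus with characters $H^{gp}/G^{gp}$. So $Z^\natural$ is log smooth over $B^\natural$, and $\omega^1_{Z^\natural/B^\natural}$ is an extension of $\Ox_{Z^\natural}\otimes(H^{gp}/G^{gp})$ by the pullback of $\omega^1_{Z/B}$. The pullback of $\omega^1_{T/B^\natural}$ splits this extension. By (\cite{Kato} 3.12), $Z^\natural\to T$ is log smooth, with the stated differentials. It is strict, hence smooth. Finally $\dlog(e_mm)=0$ relative to $T$, which gives $de_m=-e_m\dlog m$.
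\end{proof}

\begin{parag}
Let $\cA=\cA_{\fX_n}$, with its connection. Let $\cA'=\cA_{\fX'_n}$, with $p$ times its connection. These are graded algebras in $\Con_{qc}$ and $\Con'_{qc}$. Set
$$\cB_Q=\cA'\otimes_{\Z[Q']}\Z[Q].$$
This is a $\Z^r$-graded algebra in $\Con'_{qc}$, the elements of $\Z[Q]$ being horizontal. Since $p\zeta=dF$, the rules $e_m\mapsto e_{F^\flat m}$ and $q\mapsto s_q$ define a horizontal morphism $\Phi\cB_Q\to\cA$.
\end{parag}

\begin{proposition}[compare \cite{F4}]\label{graded}
The functor $E\mapsto C(E\otimes\cA)$ is an equivalence from $\Con_{qc}$ to the category of graded $\cB_Q$-modules in $\Con'_{qc}$. It sends $\Ox$ to $\cB_Q$, and it turns $-\otimes\Phi E'$ into $-\otimes E'$.
\end{proposition}

\begin{proof}
We first show that $\cB_Q\to C(\cA)$ is bijective. By \ref{flatness} and \ref{adjoint}(1) we may assume that $n=1$. Then $\cA$ is elementary by \ref{smooth}, so $C(\cA)=\cA^\nabla$. Let $T=S^\natural\times_{A[P]}A[Q]$. By \ref{smooth} and the classical Cartier isomorphism, $\cA^\nabla$ is the ring of functions on $X^\natural\times_{T,F_T}T$.

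Let $(X^\natural)'$ be the exact Frobenius twist of $X^\natural$ over $S^\natural$. The twist of $T$ is $T'=S^\natural\times_{A[P]}A[Q']$. As $X^\natural\to T$ is strict, $(X^\natural)'=X^\natural\times_TT'$. Therefore
$$X^\natural\times_{T,F_T}T=(X^\natural)'\times_{A[Q']}A[Q],$$
as in (\cite{F1} 3.7).

Likewise, $(X^\natural)'$ is the pullback of $X^\natural\to X\times_SS^\natural$ to $X'\times_SS^\natural$. Over $X'$ it thus classifies pairs $(\beta,\gamma)$, where $\beta$ lifts $P^{gp}\to\ov\cM_{X'}^{gp}$, where $\gamma$ lifts $\pi^\flat:Q^{gp}\to\ov\cM_{X'}^{gp}$, and where $\gamma\theta=\beta^p$. Since $M=Q^{gp}\oplus_{P^{gp},p}P^{gp}$, such a pair is a lift of the frame of $X'$. Hence $(X^\natural)'=(X')^\natural$, compatibly with the universal charts. This gives $\cA^\nabla=\cB_Q$.

Compatibility with tensor products is \ref{adjoint}(2). Our functor is exact and commutes with sums. It has the left adjoint $H\mapsto(\Phi H\otimes_{\Phi\cB_Q}\cA)_0$. The unit is an isomorphism on the modules $\cB_Q(q)\otimes E'$ by what precedes. Every graded module has a presentation by sums of these, so the unit is always an isomorphism.

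It remains to check that $C(E\otimes\cA)=0$ implies $E=0$. Given $\chi\in\Fp^d$, put $m=\prod m_i^{\tilde\chi_i}$. Locally $m$ lifts some $q\in Q^{gp}$, and $(E\otimes\Ox(q))^{(0)}=E^{(\chi)}e_m$. By \ref{adjoint}(1), all $E^{(\chi)}$ vanish.
\end{proof}

\begin{lemma}\label{flats}
Every object of $\Con'_{qc}$ is a quotient of an $\Ox'$-flat object of $\Con'_{qc}$.
\end{lemma}

\begin{proof}
We follow (\cite{EP} Lemma A.1). Cover $X'$ by finitely many affine opens having coordinates, and let $j:U\to X'$ be one of them. It is an affine morphism, because $X'$ is separated.

Suppose that $E'$ is flat over an open $V$. By \ref{generators} there is a surjection $G\to j^*E'$, with $G$ a sum of modules $U_l$. Let $K$ be its kernel. Pulling back along $E'\to j_*j^*E'$ gives an exact sequence
$$0\longrightarrow j_*K\longrightarrow E''\longrightarrow E'\longrightarrow0$$
in $\Con'_{qc}$. Over $U$ we have $E''=G$. Over $U\cap V$ the module $K$ is flat, so $j_*K$ and $E''$ are flat over $V$. Thus $E''$ is flat over $U\cup V$, and we conclude by induction.
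\end{proof}

\begin{parag}\label{resolutions}
Consequently every complex in $\Con'_{qc}$ is resolved by a sequential colimit, along termwise split injections, of bounded above complexes of flat objects (\cite{SP} 06XX). Such a resolution is K-flat over $\Ox'$. We use these resolutions to define $L\Phi$, $L\rho^*$ and derived tensor products with objects of $D(\Con'_{qc})$. The functor $L\Phi$ is left adjoint to $C$.
\end{parag}

\section{Cox algebras}

\begin{parag}\label{cox}
In this section and the next, we assume the hypotheses of Theorem \ref{B}. Let $I_0$ be the standard basis of $\R^r$. Let $I$ be the union of $I_0$ and the primitive generators of the rays of $\Sigma$ lying in some $\sigma_x$. Every $v\in I$ belongs to $N\cap\sigma$ and has coordinate sum $1$. The elements of $I\cap\sigma_x$ are exactly the primitive generators of the rays of $\Sigma$ in $\sigma_x$.

Define $\iota:M\to\Z^I$ by $\iota(q)=(\langle q,v\rangle)_{v\in I}$, and set
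$$R=\Z[\N^I]=\Z[z_v:v\in I],\qquad\cB=\cA'\otimes_{\Z[Q']}R.$$
We grade $\cB$ by $\Z^I$, using $\iota$ on $\cA'$, and we declare the $z_v$ horizontal.

If $v\notin\sigma_x$, then $z_v$ is invertible at $x$. Indeed $v_j>0$ for some $j\notin K_x$, and then $z_v$ divides $s_{p\epsilon_j}$, which is a unit at $x$.

Let $\bG$ be the category of graded $\cB$-modules in $\Con'_{qc}$. For $a\in\Z^I$, the functor $H\mapsto H_a$ on derived categories has the left adjoint
$$L_a:D(\Con'_{qc})\longrightarrow D(\bG),\qquad L_aE'=\cB(-a)\otimes^L_{\Ox'}E'.$$
By \ref{flats}, every object of $\bG$ is a quotient of a sum of objects $\cB(-a)\otimes E'$ with $E'$ flat. Resolving as in \ref{resolutions}, we see that the $L_aE'$ generate $D(\bG)$ as a localizing subcategory.
\end{parag}

\begin{lemma}\label{tor}
One has $\Tor_i^{\Z[Q']}(\cA',R)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Write $\cA_S=\cA_{\fS_n}$. We first show that $\Tor_i^{\Z[P]}(\cA_S,R)=0$ for $i>0$. If $P=\N$, its generator maps to a nonconstant monomial, so $R$ is free over $\Z[P]$.

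If $\fS$ is log flat over $W$, then $\cA_S$ is flat over $(\Z/p^n)[P]$. Indeed, log flatness is flatness over Olsson's stack of logarithmic structures, and the quotient stack of $A[P]$ by its torus is \'etale over that stack (\cite{Ols} 4.6 and 5.25). The vanishing follows because $R$ has no $p$-torsion.

The same vanishing holds for $\Z[Q']$, which is a direct summand of $R$ since $Q'=\iota^{-1}(\N^I)$. Hence
$$\Tor_i^{\Z[Q']}(\cA_S\otimes_{\Z[P]}\Z[Q'],R)=\Tor_i^{\Z[P]}(\cA_S,R)=0\qquad(i>0).$$
By \ref{smooth}, $\cA'$ is flat over $\cA_S\otimes_{\Z[P]}\Z[Q']$, which completes the proof.
\end{proof}

\begin{parag}\label{cech}
For $K\subset I$ and a $\cB$-module $H$, write $H_K=H[z_v^{-1}:v\notin K]$. Let $\Delta$ be a nonempty family of subsets of $I$, stable under passing to subsets. Let $\bG_\Delta$ be the category of families of graded $\cB_K$-modules in $\Con'_{qc}$, indexed by $K\in\Delta$ and compatible under localization. Let $\cN_\Delta\subset D(\bG)$ consist of the complexes $H$ such that $H_K$ is acyclic for every $K\in\Delta$.

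Restriction $u:\bG\to\bG_\Delta$ is exact. So is the \v Cech complex $\check C_\Delta$, formed with the maximal elements of $\Delta$, which takes complexes in $\bG_\Delta$ to complexes in $\bG$. The augmentation $\mathrm{id}\to u\check C_\Delta$ is a quasi-isomorphism, and the cone of $H\to\check C_\Delta uH$ lies in $\cN_\Delta$. Therefore
\begin{equation}\label{quotient}
D(\bG)/\cN_\Delta\simeq D(\bG_\Delta).
\end{equation}
For $K\in\Delta$, a complex of $\cB_K$-modules is right orthogonal to $\cN_\Delta$, by adjunction. So is $\check C_\Delta uH$, which is a finite extension of such complexes. Hence
\begin{equation}\label{hom}
\Hom_{D(\bG)/\cN_\Delta}(G,H)=\Hom_{D(\bG)}(G,\check C_\Delta uH).
\end{equation}

Let $\Delta_X$ be the family of all subsets of $I_0$. Let $\Delta_Y$ consist of the sets of primitive generators of the cones of $\Sigma$ contained in some $\sigma_x$.
\end{parag}

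\begin{proposition}\label{ends}
There are equivalences
$$\bG_{\Delta_X}\simeq\Con_{qc},\qquad\bG_{\Delta_Y}\simeq p\text{-}\MIC^{qcoh,qn}(\fY_n/\fS_n).$$
They send $\cB$ to the structure sheaves. They turn $-\otimes E'$ into $-\otimes\Phi E'$ and $-\otimes\rho^*E'$ respectively.
\end{proposition}

\begin{proof}
The category $\bG_{\Delta_X}$ consists of graded $\cB_{I_0}$-modules. The $z_v$ with $v\notin I_0$ are horizontal units of $\cB_{I_0}$, and their degrees form a basis of the kernel of $\Z^I\to\Z^{I_0}$. Setting them equal to $1$ identifies this category with that of graded $\cB_Q$-modules. Now apply \ref{graded}.

Let $K\in\Delta_Y$ span the cone $\tau$. Let $Y_\tau\subset\fY_n$ be the corresponding open subscheme. It is affine over $\fX'_n$, and these opens cover $\fY_n$. Since $K$ is part of a basis of $N$, the map $M\to\Z^K$ is surjective. Thus, locally on $X'$, the algebra $\cB_K$ has a unit in every degree. Taking degree $0$ is therefore an equivalence from graded $\cB_K$-modules to $(\cB_K)_0$-modules.

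Choose a local chart $q\mapsto m_q$ lifting the frame of $\fX'_n$. The rule $q\mapsto e_{m_q}^{-1}z^{\iota(q)}$ gives an isomorphism
$$\rho_*\Ox_{Y_\tau}=\Ox'\otimes_{\Z[Q']}\Z[M\cap\tau^\vee]\xrightarrow{\ \sim\ }(\cB_K)_0,$$
which is independent of the chart. The $p$-connection multiplies $e_{m_q}^{-1}z^{\iota(q)}$ by $p\dlog m_q$, so it corresponds to $pd$ on $\Ox_{Y_\tau}$. As $\omega^1_{\fY/\fS}=\rho^*\omega^1_{\fX'/\fS}$, the $(\cB_K)_0$-modules in $\Con'_{qc}$ are the quasi-coherent quasi-nilpotent $p$-connections on $Y_\tau$. These identifications are compatible with passage to faces, so they glue.
\end{proof}

\section{The derived equivalence}

\begin{parag}\label{lambda}
Let $\lambda=(\lambda_v):\Z^I\to\Z$ be a nonzero linear form vanishing on $\iota(M)$. Crepancy gives $\iota(p,\dots,p)=(p,\dots,p)$, and so $\sum\lambda_v=0$. Set
$$I_\pm=\{v:\pm\lambda_v>0\},\qquad\eta=\sum_{v\in I_+}\lambda_v=-\sum_{v\in I_-}\lambda_v>0.$$
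Let $\cN_\pm$ consist of the complexes $H$ such that $H[z_v^{-1}]$ is acyclic for all $v\in I_\pm$. It is $\cN_\Delta$ for $\Delta=\{K:I_\pm\not\subset K\}$. The \emph{window} $\cW\subset D(\bG)$ is the localizing subcategory generated by the $L_aE'$ with $0\le\lambda(a)<\eta$.
\end{parag}

\begin{lemma}\label{window}
Both functors $\cW\to D(\bG)/\cN_\pm$ are equivalences.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other is symmetric. Let $\mathsf K=\bigotimes_{v\in I_+}(R\to R[z_v^{-1}])$ be the augmented \v Cech complex. Its cohomology has as a basis the monomials $z^c$ with $c_v\le-1$ for $v\in I_+$ and $c_v\ge0$ otherwise. All of them satisfy $\lambda(c)\le-\eta$.

Since $\lambda$ vanishes on $\iota(M)$, the decomposition of $\mathsf K$ by values of $\lambda$ is $\Z[Q']$-linear. The summands with $\lambda>-\eta$ are bounded and acyclic. Their terms are direct summands of sums of localizations of $R$. By \ref{tor}, they remain acyclic after tensoring with $\cA'$. Thus
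$$(\mathsf K\otimes_R\cB)_c\ \text{ is acyclic whenever }\ \lambda(c)>-\eta.$$

It follows that $(\mathsf K\otimes_RL_bE')_a$ is acyclic when $\lambda(a)$ and $\lambda(b)$ lie in $[0,\eta)$. Passing to sums and cones, $(\mathsf K\otimes_RH)_a$ is acyclic for all $H\in\cW$ and all such $a$. By adjunction, $\mathsf K\otimes_RH$ is right orthogonal to $\cW$. Formula \eqref{hom} now gives full faithfulness.

The functor commutes with sums, so its essential image is localizing. The tensor product of $L_aE'$ with the Koszul complex of $(z_v)_{v\in I_+}$ belongs to $\cN_+$. Its terms are the $L_{a+\epsilon_K}E'$ for $K\subset I_+$, where $\epsilon_K$ is the indicator vector of $K$. The values $\lambda(a+\epsilon_K)$ lie in $[\lambda(a),\lambda(a)+\eta]$, and each endpoint is attained exactly once. Ascending and descending induction on $\lambda$ show that every $L_aE'$ lies in the essential image. These objects generate, by \ref{cox}.
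\end{proof}

\begin{parag}
Let $V=\R^I/\iota(M_\R)$, and let $\bar e_v\in V$ be the images of the basis vectors. For $w\in V$, define
$$\Delta_w=\Bigl\{K\subset I:\ w\in\sum_{v\notin K}\R_{\ge0}\,\bar e_v\Bigr\}.$$
If $(w_v)$ represents $w$, then $K\in\Delta_w$ means that there is $q\in M_\R$ with $w_v+\langle q,v\rangle\ge0$ for all $v\in I$, with equality on $K$. The cones in the definition are closed, so $\Delta_{w'}\subset\Delta_w$ for $w'$ near $w$.
\end{parag}

\begin{lemma}\label{chambers}
There are nonempty open subsets $V_X,V_Y\subset V$ such that $\cN_{\Delta_w}=\cN_{\Delta_X}$ for $w\in V_X$ and $\cN_{\Delta_w}=\cN_{\Delta_Y}$ for $w\in V_Y$.
\end{lemma}

\begin{proof}
The $\bar e_v$ with $v\notin I_0$ form a basis of $V$. Let $V_X$ be the open cone they span. Represent $w\in V_X$ with $w_v=0$ on $I_0$ and $w_v>0$ elsewhere. The inequalities on $I_0$ force $q\ge0$ on $\sigma$, so the other inequalities are strict. The choice $q=0$ gives equality on $I_0$. Hence $\Delta_w=\Delta_X$.

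Now let $w$ be the class of $(-\varphi(v))_v$, and let $K\subset I\cap\sigma_x$. We claim that, for $w'$ near $w$, one has $K\in\Delta_{w'}$ if and only if $K\in\Delta_Y$.

Suppose that $K\in\Delta_Y$ spans $\tau$. The fan $\Sigma$ is the normal fan of $\operatorname{conv}(J)+\sigma^\vee$. So there is $q\in M_\R$ with $q\ge\varphi$ on $\sigma$, with equality exactly on $\tau$. Thus $w$ is a combination of the $\bar e_v$, $v\notin K$, with strictly positive coefficients. These vectors span $V$, because $K$ is linearly independent. Hence $K\in\Delta_{w'}$ for $w'$ near $w$.

Conversely, suppose that $K\in\Delta_{w'}\subset\Delta_w$. Choose $q$ with $q\ge\varphi$ on $I$, with equality on $K$. Since $I$ contains generators of all rays of $\Sigma$ in $\sigma_x$, we have $q\ge\varphi$ on $\sigma_x$. Choose $a\in J$ computing $\varphi$ at $\sum_{v\in K}v$. Then
$$\sum_{v\in K}\langle a,v\rangle\le\sum_{v\in K}\langle q,v\rangle=\sum_{v\in K}\varphi(v).$$
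This forces $a=\varphi$ on $K$. So $K$ lies in a cone of $\Sigma$ contained in $\sigma_x$. That cone is simplicial, which gives $K\in\Delta_Y$ and proves the claim.

By \ref{cox}, $H_K$ and $H_{K\cap\sigma_x}$ have the same stalk at $x$, for every $K\subset I$. The claim therefore gives $\cN_{\Delta_{w'}}=\cN_{\Delta_Y}$.
\end{proof}

\begin{lemma}\label{wall}
Call a hyperplane of $V$ spanned by some of the $\bar e_v$ a wall. Let $w_0$ be a rational point lying on exactly one wall, with integral equation $\lambda=0$. Let $w_\pm$ be sufficiently close to $w_0$, with $\pm\lambda(w_\pm)>0$. Then $\cW^0=\cW\cap\cN_{\Delta_{w_\pm}}$ does not depend on the sign, and restriction gives equivalences
$$D(\bG)/\cN_{\Delta_{w_+}}\xleftarrow{\ \sim\ }\cW/\cW^0\xrightarrow{\ \sim\ }D(\bG)/\cN_{\Delta_{w_-}}.$$
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{flip}
\Delta_{w_\pm}=\{K\in\Delta_{w_0}:I_\pm\not\subset K\}.
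\end{equation}
The inclusion from left to right is clear. Conversely, let $K\in\Delta_{w_0}$ miss an element of $I_+$. The cone spanned by the $\bar e_v$, $v\notin K$, contains $w_0$ and a vector with $\lambda>0$. It has full dimension, since otherwise $w_0$ would lie on a second wall. Any facet through $w_0$ lies on $\lambda=0$, and in that case the cone is on the positive side. So the cone contains $w_+$. The other sign is symmetric.

For each $K\in\Delta_{w_0}$, choose $a\in\N^I$, supported outside $K$, whose class is a positive multiple of $w_0$. Put $g_K=z^a$. Its degree is killed by $\lambda$, and the complement of the support of $a$ belongs to $\Delta_{w_0}$. By \eqref{flip}, a complex $H$ lies in $\cN_{\Delta_{w_\pm}}$ exactly when $H[(z_vg_K)^{-1}]$ is acyclic for all $v\in I_\pm$ and $K\in\Delta_{w_0}$. In other words,
$$H\in\cN_{\Delta_{w_\pm}}\iff H[g_K^{-1}]\in\cN_\pm\ \text{ for all }K\in\Delta_{w_0}.$$
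In particular $\cN_\pm\subset\cN_{\Delta_{w_\pm}}$.

If $H\in\cW$, then $H[g_K^{-1}]\in\cW$, being a homotopy colimit of twists of $H$ by degrees killed by $\lambda$. By \ref{window}, $\cW\cap\cN_\pm=0$. Hence, for $H\in\cW$, the displayed condition says that all $H[g_K^{-1}]$ are acyclic. This does not involve the sign. The equivalences of \ref{window} now pass to the quotients.
\end{proof}

\begin{theorem}\label{main}
There is an equivalence $\Theta_n$ with the properties stated in Theorem \ref{B}.
\end{theorem}

\begin{proof}
Join a general rational point of $V_Y$ to a general rational point of $V_X$ by a segment. It crosses finitely many walls, one at a time and at rational points. Between crossings $\Delta_w$ is constant. Composing the equivalences of \ref{wall}, we obtain
$$D(\bG)/\cN_{\Delta_Y}\simeq D(\bG)/\cN_{\Delta_X}.$$
By \eqref{quotient} and \ref{ends}, this is an equivalence $\Theta_n$ between the required categories. All the functors used are linear over $\Gamma(\fS,\Ox_\fS)$.

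(1) Every window contains the objects $L_0E'$ and is stable under $-\otimes^LE'$. So each wall crossing takes the image of $L_0E'$ to the image of $L_0E'$, and commutes with $-\otimes^LE'$. By \ref{ends}, these images are $L\rho^*E'$ and $L\Phi E'$ at the two ends.

(2) It suffices to consider an affine open $j:U\to X'$. Tensoring with the pullback of the flat object $j_*\Ox'_U$ kills a complex exactly when it is acyclic over $U$. Apply (1) to this object.

(3) By \eqref{hom}, the right adjoint of $L\rho^*$ sends $E$ to its relative \v Cech complex $\check E$ for the covering by the $Y_\tau$. Taking right adjoints in (1) gives $\check E\simeq C\Theta_nE$. By \ref{adjoint}(3),
$$\DR(\check E)\simeq\DR(\Theta_nE).$$
The $Y_\tau$ and their intersections are affine over $\fX'_n$, and the terms of $\DR(E)$ are quasi-coherent. So the left side computes $R\rho_*\DR(E)$.
\end{proof}

\section{Necessity and existence of crepant resolutions}

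\begin{parag}\label{facts}
We use three standard facts about a separated scheme $T$ of finite type over $k$ and a closed subset $Z$.
\begin{enumerate}
\item The derived category of quasi-coherent sheaves supported on $Z$ is the subcategory $D_Z(T)$ of complexes whose cohomology is supported on $Z$. Indeed, such sheaves are acyclic for local cohomology, which has finite cohomological dimension.
\item The compact objects of $D_Z(T)$ are the perfect complexes supported on $Z$ (\cite{Rou} 6.8).
\item If $Z$ is proper and $T$ is smooth of pure dimension $e$ along $Z$, Serre duality shows that $-\otimes\det\Omega^1_{T/k}[e]$ is a Serre functor on these compact objects.
\end{enumerate}
The first fact holds, for the same reason, for sheaves equivariant under a torus.
\end{parag}

\begin{theorem}\label{converse}
Suppose that $\fS$ is log smooth over $W$, and let $\rho$ be a toric log blow-up. If for $n=1$ there is a $k$-linear triangulated equivalence $\Theta$ between the categories of Theorem \ref{B} which preserves supports, then $\rho$ is a crepant resolution. Together with \ref{main}, this proves Theorem \ref{C}.
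\end{theorem}

\begin{proof}
Every $\sigma_x$ is a face of the cone of a closed point, so we fix a closed point $x\in X'$. Put $Z=\rho^{-1}(x)$. Then $\Theta$ restricts to an equivalence $\mathbf D_Y\simeq\mathbf D_X$ between the subcategories of complexes supported over $x$.

\emph{The two categories.} For $n=1$, a $p$-connection is a Higgs field. Hence $\mathbf D_Y=D_Z(T)$, where $T$ is the logarithmic cotangent bundle of $Y/S$ and $Z$ lies in its zero section.

By \ref{graded} and \ref{facts}, $\mathbf D_X$ is the derived category of graded modules with $\fm$-power torsion cohomology over
$$B=(\cB_Q)_x[D_1,\dots,D_d].$$
Here we take the Zariski stalk. Write $\Z[Q]=\Z[z_1,\dots,z_r]$. The ideal $\fm$ is generated by the maximal ideal of $\Ox_{X',x}$, the $z_j$ for $j\in K_x$, and the $D_i$.

Set $L=M+\sum_{j\notin K_x}\Z\epsilon_j$. By \ref{smooth}, applied to $X'\to\Spec k$, the scheme $\Spec\cB_Q$ is smooth over $\mathbb A_k^r$. So the $z_j$, $j\in K_x$, form a regular sequence in $(\cB_Q)_x$ with regular quotient. This quotient is concentrated in degrees $L$, and has a unit in each of these degrees. It is thus a Laurent polynomial ring over a regular local ring.

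It follows that $\fm$ is generated by a homogeneous regular sequence, consisting of these $z_j$ and of elements of degree $0$. Let $e$ be its length and $\delta=\sum_{j\in K_x}\epsilon_j$ the sum of its degrees. Put $\kappa=B/\fm$. The simple torsion modules are the $\kappa(a)$, indexed by the finite group $\Z^r/L$. They are perfect and generate $\mathbf D_X$. So the compact objects of $\mathbf D_X$ are the complexes whose total cohomology has finite length.

\emph{Regularity of $Y$.} Let $y\in Z$ be a closed point and $H=\Theta(k(y))$. The ring $\operatorname{End}(H)$ is a field. An element of $\fm$ of degree $0$ is locally nilpotent on the cohomology of $H$, so it acts on $H$ as zero.

Choose finitely many such elements generating an $\fm$-primary ideal. This is possible because the degree of $z_j^p$ is the degree of a unit. Their Koszul complex $G$ is compact, and $H$ is a direct summand of $G^\vee\otimes_BH$. Each space
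$$\bigoplus_i\Hom(G(a),H[i])=\bigoplus_i\Hom(\Theta^{-1}G(a),k(y)[i])$$
is finite-dimensional, by \ref{facts}(2). Hence $H$ has total cohomology of finite length, so it is compact. Then $k(y)$ is compact as well, hence perfect on $T$. Thus $T$ and $Y$ are regular at $y$.

A log regular scheme is regular at a point exactly when $\ov\cM$ is free there (\cite{Niz} 5.2). Every maximal cone of $\Sigma|_{\sigma_x}$ corresponds to a closed point of $Z$. So each such cone is generated by a basis of $N_x=N\cap\R^{K_x}$.

\emph{Crepancy.} Self-duality of the Koszul resolution of $\kappa$ gives, naturally in a compact object $H$ of $\mathbf D_X$,
$$\RHom(\kappa(a),H)^*\simeq\RHom(H,\kappa(a-\delta))[e].$$
On the Grothendieck group $\Z[\Z^r/L]$ of compact objects, the Serre functor therefore acts, up to sign, by translation by $-\delta$.

On the side of $Y$, this group is $G_0(Z)$. By \ref{facts}(3), the Serre functor acts, up to sign, by multiplication by the line bundle $\det\Omega^1_{T/k}$. This operator is unipotent, as the filtration by dimension of support shows.

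The equivalence $\Theta$ commutes with Serre functors. A translation has finite order and has the eigenvalue $1$. So the signs agree and both operators are the identity. We conclude that $\delta\in L$. Taking Euler characteristics, we also see that $\det\Omega^1_{T/k}$ has degree $0$ on every curve in $Z$.

The bundles $\omega^1_{Y/k}$ and $\omega^1_{Y/S}$ come from $X'$. Hence, near $Z$, the restriction of $\det\Omega^1_{T/k}$ to $Y$ is $\Ox_Y(-\partial Y)$, where $\partial Y$ is the reduced boundary. The divisor $\partial Y$ corresponds to the piecewise linear function $h$ on $\sigma_x$ equal to $1$ on the primitive generators of the rays.

Each interior cone of codimension one in $\Sigma|_{\sigma_x}$ gives a projective line in $Z$. Degree $0$ on this line means that $h$ is linear across the cone (\cite{CLS} 6.3.8). Thus $h$ is linear on $\sigma_x$.

Finally, $\delta\in L$ implies that the coordinate sum is integral on $N_x$. So the standard basis vectors in $\sigma_x$ are primitive, and $h$ takes the value $1$ on them. Hence $h$ is the coordinate sum, as required.
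\end{proof}

\begin{parag}
In the situation of \ref{converse}, the passage to derived categories cannot be avoided. If $\rho^{-1}(x)$ has positive dimension, there are infinitely many simple Higgs modules on $Y$ supported over $x$. There are only $|\Z^r/L|$ simple quasi-nilpotent connections supported at $x$. So no equivalence of the abelian categories can preserve supports.
\end{parag}

\begin{proposition}\label{existence}
In the situation of \ref{toric}, let $P=\N$ and $\theta(1)=(\mu_1,\dots,\mu_r)$. Some toric log blow-up of $\fX'$ is a crepant resolution if and only if, for every $x$, the $\mu_j$ with $j\in K_x$ are prime to $p$ and congruent to each other modulo $p$. If these multiplicities all equal $1$, then every crepant resolution $\fY$ is strictly semistable over $\fS$.
\end{proposition}

\begin{proof}
We have $N_x=\{v\in p^{-1}\Z^{K_x}:\sum\mu_jv_j\in\Z\}$. If a crepant resolution exists, the coordinate sum equals $1$ on a basis of $N_x$, so it is integral on $N_x$. This means that $(1,\dots,1)$ is a multiple of $(\mu_j)$ in $\Fp^{K_x}$, which is the stated condition.

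Conversely, this condition gives $N_x=\{v\in p^{-1}\Z^{K_x}:\sum v_j\in\Z\}$. In the coordinates $u=pv$, the slice $\sum v_j=1$ of $\sigma_x$ is the simplex $\{u\ge0,\ \sum u_j=p\}$ with its usual lattice. Let $J$ be the Minkowski sum of the sets
$$\{\,p(\epsilon_i+\dots+\epsilon_j),\ c(\epsilon_1+\dots+\epsilon_r)\,\},\qquad1\le i\le j\le r,\quad0<c<p.$$
The resulting fan cuts the simplex along the hyperplanes on which a sum of consecutive coordinates is an integer.

Use the partial sums $t_i$ of the $u_j$, $j\in K_x$, as lattice coordinates. The hyperplanes become $t_i\in\Z$ and $t_i-t_j\in\Z$. A chamber is determined by the integer parts of the $t_i$ and by an ordering of their fractional parts, so it is a unimodular simplex. This is the classical subdivision used in (\cite{KKMS} Chapter III). The blow-up along $J$ is therefore a crepant resolution.

For the last assertion, the local charts of $\fY$ are free. The multiplicity attached to a ray generator $v\in\sigma_x$ is $\sum\mu_jv_j=\sum v_j=1$.
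\end{proof}

\end{document}
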